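# Genus-independent power savings for exceptional Chebyshev biases over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul, Devin, Keliher and Li showed that a hyperelliptic curve of genus $g$ over $\mathbb F_q$ fails the linear independence hypothesis, or has an exceptional Chebyshev bias, with probability $O_{p,g}(q^{-c/g^2})$. We replace all four of their exponents by absolute constants. For linear independence, our bound is uniform in the characteristic and polynomial in $g$.

## 1. Introduction

Let $q$ be a power of an odd prime $p$, let $n\ge3$, and put $g=\lfloor (n-1)/2\rfloor$. Let $\mathcal H_n$ be the space of monic squarefree polynomials of degree $n$. We write $\Pr$ and $\mathbb E$ for probability and expectation over the $q^n-q^{n-1}$ elements $f\in\mathcal H_n(\mathbb F_q)$.

Let $J_f$ be the Jacobian of $y^2=f(x)$, and let $P_f$ be the characteristic polynomial of its Frobenius endomorphism $F$. List the roots of $P_f$, with multiplicity, as $\alpha_j=\sqrt q\,e^{i\theta_j}$ and $\bar\alpha_j$ for $1\le j\le g$. We say that **LI** holds if $\theta_1,\dots,\theta_g,\pi$ are linearly independent over $\mathbb Q$.

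The normalized excess of inert over split primes of degree $t$ has main term
$$\Delta_f(t)=\frac{1+(-1)^t}{2}+2\sum_{j=1}^g\cos t\theta_j .$$
Following [BDKL], $f$ has

- a *complete bias* if $\Delta_f>0$ on a set of density $1$;
- a *lower order bias* if $\Delta_f=0$ on a set of positive density;
- a *reversed bias* if $\Delta_f<0$ on a set of density greater than $1/2$.

### Previous results

The best general bounds I know are those of [BDKL, Theorem 1.1], which build on work of Kowalski [K] and Perret-Gentil. For complete bias, [BDKL] also deduces from [ELS] the bound $O(q^{-1/276})$, uniformly in $n$. The table gives exponents $\gamma$ for which the probability is at most $q^{-\gamma+o(1)}$, with $p$ and $g\ge3$ fixed.

| Event | Previously | This paper |
|---|---|---|
| LI fails | $1/(4g^2+2g+4)$ | $1/20$ |
| complete bias | $\max\{1/(2g^2+g+2),\,1/276\}$ | $1$ |
| lower order bias | $1/(2g^2+g+2)$ | $1/10$ |
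| reversed bias | $1/(4g^2+2g+4)$ | $1$ |

Special methods apply when $g\le2$. For failure of LI, [BDKL] obtains $O(p/q)$ in genus 1 and $O_p(q^{-1/12}\log q)$ in genus 2. Achter and Howe [AH] show that a principally polarized abelian surface is non-simple with probability $q^{-1/2+o(1)}$. The recent non-vanishing theorem [KPS] concerns the different regime where $q$ is fixed and $n\to\infty$.

### New results

**Theorem A.**

1. *For $g\ge2$, with absolute implied constants,*
$$\Pr(\text{LI fails})\ll g^{200}q^{-1/20}\log q,\qquad \Pr(P_f\text{ is reducible})\ll g^{200}q^{-1/10}\log q .$$
2. *For $g\ge1$,*
$$\Pr(\text{complete or reversed bias})\le \frac{g(p-1)}{2(q-1)}.$$
3. *For $g\ge2$, uniformly in $p$,*
$$\Pr(\text{lower order bias})\ll_g q^{-1/10}\log q .$$

In particular, LI holds with probability tending to $1$ whenever $q\to\infty$ and $2\le g\le q^{1/5000}$. A bound $q^{-c/g^2}$ requires $g=o(\sqrt{\log q})$. The exponent $1$ in part 2 is optimal for $n=3$. I do not claim that $1/20$ or $1/10$ is optimal.

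Part 1 uses the quasi-Riemann hypothesis for Dedekind zeta functions, established in the recent preprints [CT] and [L] and stated in §6. Nothing else in the paper uses it. Without that input, we still improve the order of the exponent for LI from $g^{-2}$ to $g^{-1}$.

**Theorem B.** *Let $g\ge1$ and $\kappa=\max(1,\lfloor g/17\rfloor)$. Uniformly in $p$,*
$$\Pr(\text{LI fails})\ll_g q^{-\kappa/(2g^2+2)}.$$

### Method and credit

The large sieve uses all representations of $\mathrm{Sp}_{2g}(\mathbb F_\ell)$. We use only pairs of lines in $J_f[\ell]$. We show that the corresponding cover of $\mathcal H_n$ has $j$-th Betti number $O((4n)^j\ell^{5j-1})$, where the exponent of $\ell$ does not depend on $g$.

The use of such bounds to obtain a genus-free exponent comes from [ELS]. Controlling higher braid homology through $H_0$ goes back to [EVW]; see [Ma] for recent stability ranges. Our argument for these bounds is direct and needs no stability theorem. Detecting multiple transitivity by counting roots modulo primes follows Breuillard and Varjú [BV]. Passing from Galois modules to LI follows Girstmair and [K].

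## 2. Complete and reversed biases

**Lemma 2.1.** *If $J_f$ is ordinary, then $f$ has neither a complete nor a reversed bias.*

*Proof.* Let $G$ be the closure of the group generated by $\theta=(\theta_1,\dots,\theta_g)$ in $(\mathbb R/2\pi\mathbb Z)^g$, and let $G^0$ be its identity component. If a character $m\in\mathbb Z^g$ is trivial on $G^0$, then $\prod_j(\alpha_j/\sqrt q)^{m_j}$ is a root of unity.

Take a valuation $v$ above $p$ with $v(q)=1$. Ordinarity gives $v(\alpha_j/\sqrt q)=\pm\frac12$. Hence $\sum\pm m_j=0$, so $\sum m_j$ is even. By duality, $(\pi,\dots,\pi)\in G^0$.

The function $\phi(x)=2\sum\cos x_j$ changes sign under translation by $(\pi,\dots,\pi)$. It is real analytic on each coset of $G^0$. On each coset it therefore either vanishes identically, or is positive on half the measure and negative on half.

Let $b$ be an even multiple of $[G:G^0]$. As $t$ runs through a residue class modulo $b$, the points $t\theta$ equidistribute in a coset of $G^0$. So each strict sign of $\phi(t\theta)$ has relative density at most $1/2$ in that class.

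Now $\Delta_f(t)\ge\phi(t\theta)$, with equality for odd $t$. Thus $\Delta_f<0$ has density at most $1/2$, and $\Delta_f>0$ has density at most $3/4$. ∎

**Proof of Theorem A(2).** Write $f^{(p-1)/2}=\sum c_mx^m$. The Jacobian is ordinary exactly when the Cartier–Manin determinant $\det(c_{ip-j})_{1\le i,j\le g}$ is nonzero [Y]. This determinant is a polynomial of degree at most $g(p-1)/2$ in the coefficients of $f$.

It is not the zero polynomial. Indeed, ordinary hyperelliptic curves of every genus exist over $\overline{\mathbb F}_p$ [GP], and each has monic models of degrees $2g+1$ and $2g+2$. The determinant therefore has at most $\frac12g(p-1)q^{n-1}$ zeros in $\mathbb F_q^n$. Apply Lemma 2.1. ∎

For sharpness, take $n=3$ and $q$ a square. By Honda–Tate theory, some elliptic curve has $P_f=(X-\sqrt q)^2$, and hence a complete bias. It has at least $q(q-1)/12$ monic cubic models, so the probability is at least $1/(12q)$.

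## 3. Betti numbers

### 3.1. An inequality for braid groups

Let $B_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$. Let $B_s$ be the subgroup on the first $s$ strands, with $B_0=B_1=1$. Its full twist $\tau_s$ is central in $B_s$. For $0\le a<b\le n$, put
$$Z(a,b)=\langle\, \sigma_i\ (a<i<b),\ \ \tau_s\ (a\le s\le b,\ s\text{ even})\,\rangle .$$
This group commutes with $B_a$.

For $I\subset\{1,\dots,n-1\}$, the *gaps* of $I$ are the maximal intervals $\{a+1,\dots,b\}$ in $\{1,\dots,n\}\setminus(I\cup(I+1))$. Let $Z_I$ be generated by the groups $Z(a,b)$ attached to the gaps. In particular, $Z_\emptyset=B_n$.

**Lemma 3.1.** *If $W$ is a finite-dimensional $\mathbb Q$-representation of $B_n$ with finite image, then*
$$\dim H_j(B_n,W)\le\sum_{|I|=j}\dim W^{Z_I}.$$

*Proof.* The Salvetti complex [S] computing $H_*(B_m,W)$ has one copy $W[J]$ of $W$ in degree $|J|$ for each $J\subset\{1,\dots,m-1\}$. The boundary maps $W[J]$ to the summands $W[J\setminus\{i\}]$. The coefficient is $(-1)^{\#\{i'\in J:\,i'<i\}}$ times an element of $\mathbb Z[B_m]$ that depends only on $i$ and on the maximal interval of $J$ containing $i$.

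Write $J$ uniquely as $J'\cup\{m-r+1,\dots,m-1\}$, with $1\le r\le m$ and $J'\subset\{1,\dots,m-r-1\}$. Filter the complex by $r$. The $r$-th graded piece is the complex for $B_{m-r}$, shifted by $r-1$. The piece $r=1$ is the subcomplex for $B_{m-1}$. Consequently
$$\dim\operatorname{coker}\big(H_j(B_{m-1},W)\to H_j(B_m,W)\big)\le\sum_{r=2}^m\dim H_{j-r+1}(B_{m-r},W).\tag{1}$$

We now induct on $j$, the case $j=0$ being clear. For $j\ge1$, let $\Phi_m$ be the image of $H_j(B_m,W)$ in $H_j(B_n,W)$. Then $\Phi_1=0$. Put $W_m=W^{Z(m,n)}$ for $m<n$, and $W_n=W$. Each $W_m$ is a $B_m$-module.

An element $z\in Z(m,n)$ commutes with $B_m$, so it acts on $H_j(B_m,W)$ through the coefficients. Inner automorphisms act trivially on group homology, so the map to $H_j(B_n,W)$ is invariant under $z$. Averaging over the finite image of $Z(m,n)$ shows that $H_j(B_m,W_m)$ surjects onto $\Phi_m$. Applying (1) to $W_m$ gives
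$$\dim \Phi_m/\Phi_{m-1}\le\sum_{r=2}^m\dim H_{j-r+1}(B_{m-r},W_m).$$

By induction, the $r$-th term is at most $\sum_{I'}\dim W_m^{Z_{I'}}$. Here $I'\subset\{1,\dots,m-r-1\}$ has size $j-r+1$, and $Z_{I'}$ is formed in $B_{m-r}$.

Put $I=I'\cup\{m-r+1,\dots,m-1\}$. Its gaps are those of $I'$, together with $\{m+1,\dots,n\}$ if $m<n$. Hence $W_m^{Z_{I'}}=W^{Z_I}$. Each $I$ of size $j$ arises from exactly one triple $(m,r,I')$, so summing over $m$ proves the lemma. ∎

### 3.2. The symplectic image of $Z_I$

Let $\ell\ge5$ be prime and let $V$ be a symplectic space over $\mathbb F_\ell$. Put $T_u(v)=v+\langle v,u\rangle u$. For a subspace $U$, let $\Gamma(U)$ be the group generated by the $T_u$ with $u\in U$. The following fact is classical; we include a proof.

**Lemma 3.2.** *Suppose $u_1,\dots,u_r$ span $U$, and the graph joining non-orthogonal pairs among them is connected. Then the $T_{u_i}$ generate $\Gamma(U)$.*

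*Proof.* Let $S$ be the set of $u\in U$ for which $T_u$ lies in the generated group. It is stable under scalars, since $T_{tu}=T_u^{t^2}$. If $x,y\in S$ and $\langle x,y\rangle\ne0$, conjugating $T_x$ by powers of $T_y$ shows that $S$ contains the span of $x$ and $y$.

Order the $u_i$ so that every initial segment is connected, and induct on $r$. For $r\ge2$, the set $S$ contains the span of $u_1,\dots,u_{r-1}$, and hence contains $U\setminus u_r^\perp$.

Given $y\in U\setminus U^\perp$, choose $z\in U$ outside the three affine hyperplanes
$$\langle z,u_r\rangle=0,\qquad\langle y-z,u_r\rangle=0,\qquad\langle z,y\rangle=0.$$
This is possible because $\ell>3$. Then $z$ and $y-z$ are non-orthogonal elements of $S$, so $y\in S$.

Finally, if $y\in U\cap U^\perp$, then $T_y^2=T_{u_r+y}T_{u_r-y}T_{u_r}^{-2}$. Since $T_y$ has odd order, $y\in S$. ∎

We recall the hyperelliptic monodromy of $B_n=\pi_1(\mathcal H_n(\mathbb C))$. Let $E$ have basis $e_1,\dots,e_{n-1}$ over $\mathbb F_\ell$. Give it the alternating form with $\langle e_i,e_{i+1}\rangle=1$ and with non-adjacent basis vectors orthogonal. For even $s$, put $\delta_s=e_1+e_3+\dots+e_{s-1}$, with $\delta_0=0$. This vector is orthogonal to $e_1,\dots,e_{s-1}$.

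The mod $\ell$ homology of the curve is $V=E$ for odd $n$, and $V=E/\mathbb F_\ell\delta_n$ for even $n$. The generator $\sigma_i$ acts as $T_{e_i}$. By the chain relation [FM, Proposition 4.12], $\tau_s$ acts as $T_{\delta_s}^2$ for even $s$.

**Lemma 3.3.** *If $|I|=j$, the image of $Z_I$ in $\mathrm{Sp}(V)$ is $\Gamma(U_1)\cdots\Gamma(U_h)$ with $h\le j+1$. The $U_i$ are mutually orthogonal, and their sum is direct and has codimension at most $2j$.*

*For two distinct primes $\ell,\ell'\ge5$, the joint image is the product of the two images.*

*Proof.* For a gap $\{a+1,\dots,b\}$, let $U(a,b)\subset E$ be spanned by the $e_i$ with $a<i<b$ and the $\delta_s$ with $s$ even and $a\le s\le b$. We check that $Z(a,b)$ acts through the full transvection group of this space.

- If $a$ is odd, apply Lemma 3.2 to $\delta_{a+1},e_{a+1},\dots,e_{b-1}$.
- If $a$ is even and $b\ge a+3$, apply it to $\delta_{a+2},e_{a+1},\dots,e_{b-1}$.
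- If $a$ is even and $b=a+1$, the only vector is $\delta_a$.
- If $a$ is even and $b=a+2$, the vectors are $x=\delta_a$, $y=e_{a+1}$ and $x+y$. They are mutually orthogonal, and $T_{sx+ty}=T_x^{s^2-st}T_y^{t^2-st}T_{x+y}^{st}$.

The space $U(a,b)$ lies in the span of $e_1,\dots,e_{b-1}$ and is orthogonal to $e_1,\dots,e_{a-1}$. Different gaps therefore give orthogonal spaces.

A basis of $U(a,b)$ consists of $e_{a+1},\dots,e_{b-1}$ and, when $a>0$, whichever of $\delta_a,\delta_{a+1}$ has even index. Gaps are separated by at least two strands. Hence the largest indices occurring in all these basis vectors are distinct, and the sum is direct in $E$. There are at most $j+1$ gaps, containing at least $n-2j$ strands in total. The sum therefore has dimension at least $n-1-2j$.

For even $n$, the vector $\delta_n$ lies in a single summand if some gap ends at $n$, and outside the sum otherwise. In both cases the sum stays direct in $V$.

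Finally, each generator of $Z_I$ has order dividing $\ell$ modulo $\ell$, and order dividing $\ell'$ modulo $\ell'$. Taking powers separates its two components. ∎

### 3.3. Counting orbits

Write $\mathbf P(V)$ for the set of lines in $V$. Define
$$X_1=\mathbf P(V),\qquad X_2=\mathbf P(V)^2,\qquad X_3=\{[v,w]\in\mathbf P(V\oplus V): v,w\text{ independent}\}.$$
For a $B_n$-set $X$, put $b_j(X)=\dim H_j(B_n,\mathbb Q[X])$.

**Proposition 3.4.** *Let $j\ge1$, and put $(a_1,a_2,a_3)=(2j,\,5j-1,\,5j)$. For distinct primes $\ell,\ell'\ge5$ and $i=1,2,3$,*
$$b_j(X_i(\ell))\le n^j4^{j+2}\ell^{a_i},\qquad b_j\big(X_i(\ell)\times X_i(\ell')\big)\le n^j16^{j+2}(\ell\ell')^{a_i}.$$

*Proof.* By Lemmas 3.1 and 3.3, it suffices to show that $\Gamma=\Gamma(U_1)\cdots\Gamma(U_h)$ has at most $4^{j+2}\ell^{a_i}$ orbits on $X_i$. Let $c$ be the codimension of $U=\bigoplus U_r$. We first prove
$$|V/\Gamma|\le4^h\ell^{c},\qquad |V^2/\Gamma|\le(4\ell)^h\ell^{2c}.\tag{2}$$

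For $\gamma_r\in\Gamma(U_r)$, we have $\gamma_1\cdots\gamma_hv=v+\sum_r(\gamma_rv-v)$, and $\gamma_rv-v\in U_r$. So the size of the $\Gamma$-orbit of a vector, or of a pair, is the product of the sizes of its $\Gamma(U_r)$-orbits.

Put $u=\dim U_r$ and $\eta=1-1/\ell\ge4/5$. Let $\psi,\psi'$ be the functionals on $U_r$ given by pairing with $v,w$.

- The $\Gamma(U_r)$-orbit of $v$ contains $v+x$ whenever $x\in U_r$ and $\psi(x)\ne0$. If $\psi\neq0$, it therefore has at least $\eta\ell^u$ elements.
- The stabilizer of $v$ contains $\Gamma(\ker\psi)$. If $\psi,\psi'$ are independent, the orbit of $(v,w)$ therefore has at least $\eta^2\ell^{2u-1}$ elements.

At most $(\ell+1)\ell^u$ pairs $(\psi,\psi')$ have rank one. The map $V\to\bigoplus U_r^*$ is onto, with fibres of size $\ell^c$. Count orbits by summing the reciprocal of the orbit size over all points. This gives
$$|V/\Gamma|\le\ell^c(1+\eta^{-1})^h,\qquad |V^2/\Gamma|\le\ell^{2c}\big(1+(\ell+1)\eta^{-1}+\ell\eta^{-2}\big)^h,$$
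which implies (2). The bound for $X_1$ follows.

For $X_2$ and $X_3$, let $\bar U=U/(U\cap U^\perp)$. This symplectic space is the orthogonal direct sum of the images of the $U_r$. Thus (2), with $c=0$, gives $|\bar U^2/\Gamma|\le(4\ell)^h$.

Each $\gamma\in\Gamma$ acts trivially on $V/U$ and on $U\cap U^\perp$. Its eigenspaces for eigenvalues other than $1$ therefore lie in $U$ and inject into $\bar U$. Hence
$$|\mathbf P(V)^\gamma|\le\frac{|V^\gamma|}{\ell-1}+|\mathbf P(\bar U)^\gamma|,\qquad |X_3^\gamma|\le\frac{|V^\gamma|^2}{\ell-1}+|\mathbf P(\bar U\oplus\bar U)^\gamma|.$$
Burnside's lemma, together with $c\le2j$ and $h\le j+1$, now gives
$$|X_2/\Gamma|\le2(4\ell)^{j+1}\Big(\frac{\ell^{4j}}{(\ell-1)^2}+1\Big)\le4^{j+2}\ell^{5j-1},$$
$$|X_3/\Gamma|\le(4\ell)^{j+1}\Big(\frac{\ell^{4j}}{\ell-1}+1\Big)\le4^{j+2}\ell^{5j}.\qquad∎$$

## 4. Eigenlines of Frobenius

We use the standard comparison with characteristic zero. Ordered configuration space is the complement of a relative normal crossings divisor in a smooth proper scheme [EVW, Lemma 7.6]. Let $\mathcal F$ be a lisse $\mathbb Q_2$-sheaf on $\mathcal H_n$ over $\mathbb Z_p$, with monodromy representation $W$ on the complex fibre. Tame specialization (see [EVW, Proposition 7.7] and its proof), passage to $S_n$-invariants and Poincaré duality give
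$$\dim H_c^{2n-j}(\mathcal H_{n,\overline{\mathbb F}_p},\mathcal F)=\dim H_j(B_n,W).\tag{3}$$

For $\ell,\ell'\ne p$, each set $X$ in Proposition 3.4 defines a finite étale cover of $\mathcal H_n$, by taking $V=J_f[\ell]$. The trace formula and Deligne's weight bound give
$$\mathbb E\,|X^F|=\frac q{q-1}\Big(\mu(X)+O\Big(\sum_{j\ge1}b_j(X)q^{-j/2}\Big)\Big),\tag{4}$$
with an absolute constant. Here $\mu(X)$ counts the geometric components fixed by Frobenius. The same formula holds after twisting Frobenius by an automorphism of the cover. By (3) and Lemma 3.3 with $I=\emptyset$, the components correspond to the orbits of the symplectic group, or of the product of two such groups.

Assume $g\ge2$ until §7. Define:

- $N_\ell(f)$, the number of eigenlines of $F$ in $J_f[\ell]$;
- $R_\ell=\min(N_\ell,2g)$;
- $D_{\ell,c}(f)$, for $c\in\mathbb F_\ell^\times$, the number of ordered pairs of distinct eigenlines whose eigenvalues have the form $(a,ca)$.

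Put $\mu_1=1$ and $\mu_2=3$.

**Proposition 4.1.** *Let $k\in\{1,2\}$ and define $L$ by*
$$32n(2L)^{5k}=q^{1/2}.\tag{5}$$
*Assume $L\ge4$. Let $\mathcal L$ be a nonempty set of primes in $(L,2L]$ different from $p$, and put $S_k=|\mathcal L|^{-1}\sum_{\ell\in\mathcal L}R_\ell^k$. Then, with absolute constants,*
$$\mathbb E D_{\ell,c}\ll\frac1L\quad(\ell\in\mathcal L),\qquad \Pr\big(|S_k-\mu_k|\ge\tfrac12\big)\ll\frac{g^2}{|\mathcal L|}.$$

*Proof.* The map $[v,w]\mapsto[Fv,c^{-1}Fw]$ has $(\ell-1)D_{\ell,c}$ fixed points on $X_3$. By Witt's theorem there are three symplectic orbits on $X_3$, determined by $\langle v,w\rangle$ up to nonzero squares. Proposition 3.4 and (5) give $b_j(X_3)q^{-j/2}\le16\cdot8^{-j}$. So (4) proves the first assertion.

There is one symplectic orbit on $X_1$. There are three on $X_2$: equal lines, distinct orthogonal lines, and non-orthogonal lines. Frobenius preserves each orbit. For $X=X_k(\ell)$ or $X_k(\ell)\times X_k(\ell')$, Proposition 3.4 and (5) give $b_j(X)q^{-j/2}\ll2^{-j}/L$. Thus, for distinct $\ell,\ell'\in\mathcal L$,
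$$\mathbb EN_\ell^k=\mu_k+O(1/L),\qquad\mathbb E\,N_\ell^kN_{\ell'}^k=\mu_k^2+O(1/L).\tag{6}$$

Suppose $N_\ell>2g$. Then a largest eigenspace contains $t\ge2$ lines, and $N_\ell\le2gt$. Since $D_{\ell,1}\ge t(t-1)\ge t^2/2$, we get $N_\ell^2\le8g^2D_{\ell,1}$. In all cases, therefore,
$$0\le N_\ell^k-R_\ell^k\le8g^2D_{\ell,1}.$$
It follows that $\mathbb ES_k\ge\mu_k-O(g^2/L)$.

In $\mathbb ES_k^2$, bound the off-diagonal terms by (6). Bound the diagonal terms using $R_\ell^{2k}\le(2g)^kN_\ell^k$. This gives $\mathbb ES_k^2\le\mu_k^2+O(1/L+g^2/|\mathcal L|)$. Since $|\mathcal L|\le L$, we obtain $\mathbb E(S_k-\mu_k)^2\ll g^2/|\mathcal L|$. Apply Chebyshev's inequality. ∎

Let $d_f$ be the discriminant of the product of the distinct irreducible factors of $P_f$. All roots have absolute value $\sqrt q$, so $\log|d_f|\ll g^2\log q$.

Call $\ell$ *good for $f$* if $\ell\nmid p\,d_f$. Frobenius on an abelian variety is semisimple, so that product of factors annihilates $F$. For good $\ell$, each eigenspace of $F$ in $J_f[\ell]$ therefore has dimension equal to the multiplicity of its eigenvalue in $P_f\bmod\ell$.

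## 5. Lower order biases

**Lemma 5.1.** *There is an integer $d=d(g)$ with the following property. If $f$ has a lower order bias, then for every simple root $\alpha$ of $P_f$ there is a root $\beta\ne\alpha$ with $\beta^d=\alpha^d$.*

*Proof.* By the Skolem–Mahler–Lech theorem, $\Delta_f(a+bt)=0$ for all $t\ge0$, for some $a$ and some even $b>0$. As a function of $t$, this is a constant plus a linear combination of geometric sequences with ratios $(\beta/\sqrt q)^b$, where $\beta$ runs over the roots.

A simple root $\alpha$ is not real, because real roots have even multiplicity. Suppose $\beta^b\ne\alpha^b$ for every other root $\beta$. Taking $\beta=\bar\alpha$ shows that $(\alpha/\sqrt q)^b\ne1$. This ratio then occurs exactly once, with nonzero coefficient. That contradicts the linear independence of geometric sequences with distinct ratios.

So some $\beta/\alpha\ne1$ is a root of unity. Its degree is at most $4g^2$, so its order is bounded in terms of $g$. ∎

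**Proof of Theorem A(3).** We may assume that $q$ is large in terms of $g$. Use Proposition 4.1 with $k=1$, so that $L\asymp_g q^{1/10}$. Let $\mathcal L$ consist of all primes $\ell\equiv1\pmod d$ in $(L,2L]$ other than $p$. Then $|\mathcal L|\gg_gL/\log L$. Put
$$Y=\frac1{|\mathcal L|}\sum_{\ell\in\mathcal L}\ \sum_{c\in\mathbb F_\ell,\ c^d=1}D_{\ell,c}.$$
We have $\mathbb EY\ll_g1/L$.

Suppose that $f$ has a lower order bias, that $\ell\in\mathcal L$ is good, and that $N_\ell\ge1$. Then some root $\alpha$ reduces into $\mathbb F_\ell$ modulo a prime above $\ell$.

If $\alpha$ is a multiple root, then $D_{\ell,1}\ge1$. Otherwise take $\beta$ from Lemma 5.1. Since $\ell\equiv1\pmod d$, the ratio $\beta/\alpha$ reduces to some $c\in\mathbb F_\ell\setminus\{1\}$ with $c^d=1$, and $D_{\ell,c}\ge1$.

Only $O_g(1)$ primes of $\mathcal L$ divide $d_f$. Hence $S_1\le2gY+O_g(1/|\mathcal L|)$. For large $q$, either $S_1\le1/2$ or $Y\ge1/(8g)$. By Proposition 4.1 and Markov's inequality, both events have probability $O_g(L^{-1}\log L)$. ∎

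## 6. Linear independence and irreducibility

We use the following result. It extends to all number fields the quasi-Riemann hypothesis obtained by OpenAI in 2026.

**Zero-free half-plane** ([CT, Theorem 1.1]; a wider half-plane is given in [L]). *For every number field $K$, the function $\zeta_K(s)$ has no zero with $\operatorname{Re}s>31/32$.*

Let $\pi_K(x)$ count prime ideals of norm at most $x$, and let $D_K$ be the discriminant of $K$. By [FSW, Theorem 1.1] applied to $K/K$, it follows that
$$\pi_K(x)=\operatorname{Li}(x)+O\big(x^{31/32}(\log|D_K|+[K:\mathbb Q]\log x)\big)\qquad(x>2),\tag{7}$$
with an absolute constant. Any fixed number below $1$ in place of $31/32$ would change only the power of $g$ and the implied constants in Theorem A(1).

Let $\Omega$ be the Galois set of the $2g$ roots of $P_f$, where a repeated factor contributes disjoint copies of its roots. Let $\nu_k(f)$ be the number of Galois orbits on $\Omega^k$. Thus $P_f$ is reducible exactly when $\nu_1>\mu_1$.

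**Lemma 6.1.** *If LI fails, then $\nu_2>\mu_2$.*

*Proof.* Suppose $\nu_2\le3$. Since $\nu_2\ge\nu_1^2$, the polynomial $P_f$ is irreducible. The involution $\alpha\mapsto q/\alpha$ then has no fixed point, and it commutes with the Galois group. Hence
$$\mathbb Q[\Omega]=\mathbb Q\oplus M^+\oplus M^-,$$
where $\dim M^+=g-1$ and $M^-$ has basis $[\alpha_j]-[\bar\alpha_j]$. The endomorphism algebra of $\mathbb C[\Omega]$ has dimension $\nu_2\le3$. All three summands are therefore absolutely irreducible.

The rule $[\alpha]\mapsto\alpha$ defines an equivariant map $M^-\to\overline{\mathbb Q}^{\times}\otimes\mathbb Q$. It is injective exactly when LI holds. If it is not injective, it is zero, and every $\alpha_j/\sqrt q$ is a root of unity. The Galois group is then abelian. This contradicts the absolute irreducibility of $M^-$, which has dimension $g\ge2$. ∎

**Proof of Theorem A(1).** Fix $k\in\{1,2\}$ and put $Q=q^{1/(10k)}$. It suffices to prove
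$$\Pr(\nu_k>\mu_k)\ll g^{200}Q^{-1}\log q.$$
We may assume that $Q\ge g^{200}$ and that $q$ exceeds an absolute constant. Define $L$ by (5), so that $Q/g\ll L\le Q$. Let $\mathcal L$ be the set of all primes in $(L,2L]$ other than $p$.

Choose one point in each Galois orbit on $\Omega^k$, and let $K$ be the field generated by its coordinates. The degrees of these $\nu_k$ fields sum to $(2g)^k$. A field generated by one root has root discriminant at most $(2\sqrt q)^{2g}$, and root discriminants are submultiplicative in composita. Thus
$$\sum_K\log|D_K|\ll g^3\log q.$$

Let $\ell$ be good, and let $\rho_\ell$ count the roots of $P_f$ in $\mathbb F_\ell$ with multiplicity. The prime $\ell$ is unramified in the splitting field, and a Frobenius element at $\ell$ fixes $\rho_\ell$ points of $\Omega$. Hence
$$\sum_K\#\{\mathfrak l\subset\mathcal O_K: N\mathfrak l=\ell\}=\rho_\ell^k\le R_\ell^k,$$
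where the inequality follows from the last paragraph of §4.

Now sum (7) over the fields $K$. Prime ideals of residue degree at least $2$ contribute $O(g^2\sqrt L)$. Those above primes that are not good contribute $O(g^4\log q)$. We obtain
$$\sum_{\ell\in\mathcal L}R_\ell^k\ge\nu_k\big(\operatorname{Li}(2L)-\operatorname{Li}(L)\big)-O(g^4L^{31/32}\log q).$$

We have $|\mathcal L|\sim\operatorname{Li}(2L)-\operatorname{Li}(L)$. Since $g\le Q^{1/200}$ and $L\gg Q/g$, the error term is $o(|\mathcal L|)$ as $q\to\infty$, uniformly in $f$ and $g$. For large $q$, therefore, $\nu_k\ge\mu_k+1$ forces $S_k\ge\mu_k+\frac12$. By Proposition 4.1, this has probability
$$\ll g^2/|\mathcal L|\ll g^3Q^{-1}\log q.\qquad∎$$

## 7. Proof of Theorem B

**Step 1: finitely many relations suffice.** This is the argument behind Serre's finiteness theorem for Frobenius tori. The numbers $\alpha_j^2/q$ have absolute value $1$ at every place not above $p$. By Kronecker's theorem, for $m\in\mathbb Z^g$ the product $\prod_j(\alpha_j^2/q)^{m_j}$ is a root of unity exactly when
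$$\sum_j m_j\Big(\frac{2v(\alpha_j)}{v(q)}-1\Big)=0\quad\text{for all }v\mid p.$$

The Newton slopes $v(\alpha_j)/v(q)$ are rationals in $[0,1]$ with denominator at most $2g$. So only finitely many linear systems occur for a given $g$. The roots of unity lie in a field of degree at most $(2g)!$, so they have bounded order. Hence there is a finite set $\mathcal M_g\subset\mathbb Z^g\setminus\{0\}$ such that failure of LI implies $m\cdot\theta\in2\pi\mathbb Z$ for some $m\in\mathcal M_g$.

**Step 2: vanishing of homology.** Let $V_\lambda$ be the irreducible representation of $\mathrm{Sp}_{2g}$ with highest weight $\lambda$, and let $\chi_\lambda$ be its character. We claim that, for all but finitely many $\lambda$,
$$H_j(B_n,V_\lambda)=0\qquad(j<\kappa).\tag{8}$$
For $\kappa=1$, this follows from Zariski density of the monodromy.

Suppose $\kappa>1$ and $n=2g+1$. By [MPPR, Proposition 1.5], $H_j(B_n,V_\lambda)$ equals its stable value for all $\lambda$ when $j\le(n-35)/34=g/17-1$. By [BDPW, Theorem 7.0.2], the stable homology in a fixed degree vanishes once $|\lambda|$ is large. This proves (8) for odd $n$.

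For even $n$, let $\mathcal X$ be the complex moduli stack of hyperelliptic curves of genus $g$. Let $\mathcal X^w$ be its cover marking a Weierstrass point. Modulo translations, $\mathcal H_{2g+1}$ is the $\mathbb C^\times$-bundle over $\mathcal X^w$ of nonzero tangent vectors at that point. The lowest nonzero homology of the base survives in the Serre spectral sequence. So the vanishing (8) holds for $\mathcal X^w$, and by transfer for $\mathcal X$.

Modulo translations, $\mathcal H_{2g+2}$ fibres over $\mathcal X$. The fibre consists of the nonzero tangent vectors at non-Weierstrass points. Its homology is built from the standard representation and constituents of the permutation representation on Weierstrass points, including the trivial one.

Tensoring $V_\lambda$ with the standard representation gives a sum of $V_{\lambda'}$ with $|\lambda'|=|\lambda|\pm1$. Tensoring with the permutation representation gives the homology of $\mathcal X^w$. The Serre spectral sequence now proves (8) for even $n$.

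The Salvetti complex has total dimension $2^{n-1}\dim V_\lambda$. Combining (3), (8), the trace formula and Deligne's bound gives, outside a finite set of $\lambda$ depending only on $g$,
$$\mathbb E\chi_\lambda(\theta)\ll_g q^{-\kappa/2}\dim V_\lambda.\tag{9}$$

**Step 3: a Fejér kernel.** Fix $m\in\mathcal M_g$, and let $\mathcal W$ be the Weyl group of $\mathrm{Sp}_{2g}$. For an integer $M\ge1$, put
$$\Psi(\theta)=\sum_{w\in\mathcal W}\Big|\frac1M\sum_{t=0}^{M-1}e^{it(wm)\cdot\theta}\Big|^2=\sum_{|t|<M}\frac{M-|t|}{M^2}\sum_{w\in\mathcal W}e^{it(wm)\cdot\theta}.$$
This function is nonnegative, and it is at least $1$ when $m\cdot\theta\in2\pi\mathbb Z$.

By Weyl's character formula, the last inner sum is a signed sum of at most $|\mathcal W|$ irreducible characters. For large $|t|$, their highest weights have size $\asymp_g|t|$. There are $g^2$ positive roots, so their dimensions are $O_g(|t|^{g^2})$.

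Bound $O_g(1)$ values of $t$ trivially, and apply (9) to the rest. This gives
$$\Pr(m\cdot\theta\in2\pi\mathbb Z)\le\mathbb E\Psi\ll_g M^{-1}+M^{g^2}q^{-\kappa/2}.$$
Take $M=\lceil q^{\kappa/(2g^2+2)}\rceil$ and sum over $m\in\mathcal M_g$. ∎
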